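\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Exponentially many steady states for a chemotaxis model with local sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the positive steady states of a one-dimensional chemotaxis system with local sensing and logistic growth. Breden and Payan used computer-assisted proofs to validate finitely many co-existing steady states, at finitely many parameter values. We prove that the number of steady states grows at least exponentially with the length of the domain. This holds in the whole range of linear instability of the homogeneous state, for an open and dense set of motilities. When the growth rate $\sigma$ is small, it also holds for every motility in an explicit class, which contains those studied by Breden and Payan. In that case the exponential growth rate of the number of distinguishable steady states is of order $1/\log(1/\sigma)$, up to a factor $\log\log(1/\sigma)$. The proofs use no computer. They rest on a counting theorem for reversible systems which requires no conserved quantity.
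\end{abstract}

\section{Introduction}\label{sec:intro}

Bacteria which slow down in the presence of a chemical that they secrete tend to aggregate, and models of this mechanism display a great variety of stationary patterns. We ask how many such patterns there are for the system
\begin{equation}\label{eq:para}
\left\{
\begin{aligned}
&\partial_t u=\Delta(\gamma(v)u)+\sigma u(1-u) &&\text{in }(0,\infty)\times\Omega,\\
&\partial_t v=d\Delta v+u-v &&\text{in }(0,\infty)\times\Omega,\\
&\partial_n(\gamma(v)u)=0=\partial_n v &&\text{on }(0,\infty)\times\partial\Omega.
\end{aligned}\right.
\end{equation}
The unknowns are the densities $u$ of the cells and $v$ of the chemical. We take $\Omega=(0,L)$, $\sigma,d>0$, and a positive motility $\gamma\in C^\infty([0,\infty))$. We denote by $N(L)\in\mathbb N\cup\{\infty\}$ the number of positive steady states.

The diffusion term in~\eqref{eq:para} goes back to Keller and Segel~\cite{KS}, and the system was used in~\cite{Fu} to describe stripe formation. Its global well-posedness is studied in~\cite{JKW}. The homogeneous state $(1,1)$ is linearly unstable on long intervals exactly when
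\begin{equation}\label{eq:turing}
-\gamma'(1)>\big(\sqrt{\gamma(1)}+\sqrt{\sigma d}\,\big)^2 .
\end{equation}
In this regime, degree and bifurcation theory provide at least one nonconstant steady state under suitable conditions on the parameters, see Ma, Peng and Wang~\cite{MPW}, Ma, Xia, Zhang and Vuorinen~\cite{MXZV}, and Wang and Xu~\cite{WX}. Piecewise constant motilities are treated in~\cite{SIK}. For bifurcations and spikes in related logistic chemotaxis models, see~\cite{CRS,KWW}.

Numerical bifurcation diagrams show many more solutions than these results predict. Breden and Payan~\cite{BP} confirmed this with a computer-assisted Newton--Kantorovich argument. For $\gamma(v)=1/(1+v^9)$, $d=1$ and $L=3\pi$, they validated a finite sample of points of such a diagram~\cite[Theorem 1.3]{BP}. They also validated a steady state for $\gamma(v)=1/(1+e^{9(v-1)})$. Rigorous continuation methods, such as~\cite{BH}, can validate whole branches, but each computation concerns finitely many branches over a bounded range of parameters. To our knowledge, the growth of $N(L)$ has not been determined for any motility satisfying~\eqref{eq:turing}.

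Our first result covers the whole range~\eqref{eq:turing}. The set of motilities carries the topology of locally uniform convergence of all derivatives.

\begin{thm}\label{th:generic}
Let $\sigma,d>0$. Among the motilities satisfying~\eqref{eq:turing}, there is an open and dense set $\mathcal U$ on which
\[
\liminf_{L\to\infty}\frac{\log N(L)}{L}>0 .
\]
Every $\gamma$ satisfying~\eqref{eq:turing} is a limit of elements of $\mathcal U$ which coincide with $\gamma$ outside a prescribed neighborhood of $v=1$.
\end{thm}

For small $\sigma d$ no perturbation is needed, and we can estimate the rate. We assume that
\begin{equation}\label{eq:H}
\text{each derivative of $\log\gamma$ is bounded},\qquad \liminf_{v\to\infty}\frac{-v\gamma'(v)}{\gamma(v)}>1 .
\end{equation}
This holds for the two motilities of~\cite{BP}, for $a(1+e^{bv})^{-c}$, for $1-v/\sqrt{1+v^2}$, and for $a(1+bv)^{-c}$ with $c>1$ (here $a,b,c>0$). For $\vartheta\in(0,1)$, let $N_\vartheta(L)\le N(L)$ be the largest number of positive steady states, any two of which satisfy
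\[
\sup_{\Omega}\Big|\frac1{1+v}-\frac1{1+\tilde v}\Big|\ge\vartheta .
\]

\begin{thm}\label{th:small}
Assume~\eqref{eq:H}, and let $\vartheta\in(0,1)$ and $\eps>0$. There is $C=C(\gamma,\vartheta)$ such that, if $\sigma d$ is small enough and $\Lambda=\log\frac1{\sigma d}$, then for all sufficiently large $L$
\[
\frac{\log 2-\eps}{\Lambda}\,\frac{L}{\sqrt d}\ \le\ \log N_\vartheta(L)\ \le\ \frac{C\log\Lambda}{\Lambda}\,\frac{L}{\sqrt d}.
\]
\end{thm}

\begin{rem}
Theorem~\ref{th:small} does not assume~\eqref{eq:turing}. For any $\gamma,\sigma,d$, the functions $1/(1+v)$ are uniformly Lipschitz by Lemma~\ref{lem:apriori}, so $N_\vartheta(L)$ never grows faster than exponentially. The lower bounds extend at once to cylinders $(0,L)\times\Omega'$ in any dimension.
\end{rem}

The exponent $1$ in~\eqref{eq:H} cannot be lowered. Indeed, the next statement applies to $a(1+bv)^{-c}$ with $c<1$. It is a version, uniform in $L$, of a nonexistence result of~\cite{MPW}.

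\begin{prop}\label{prop:none}
Assume that $\gamma$ is bounded, that $(v\gamma(v))'>0$ and that $v\gamma(v)\to\infty$. If $\sigma d$ is small enough, then $N(L)=1$ for all $L$.
\end{prop}

Finally, we give a weaker bound which needs nothing beyond~\eqref{eq:turing}, and which is explicit on the domain of~\cite{BP}.

\begin{thm}\label{th:linear}
If~\eqref{eq:turing} holds, then $\liminf_{L\to\infty}N(L)/L>0$. For $\gamma(v)=1/(1+v^9)$, $d=1$ and $L=3\pi$, there are at least $2$ nonconstant positive steady states for every $\sigma<5/8$, at least $4$ for every $\sigma<124/225$, and at least $6$ for every $\sigma<325/1224$.
\end{thm}

\begin{rem}
We do not know whether \emph{every} motility satisfying~\eqref{eq:turing} has exponentially many steady states, nor whether the factor $\log\Lambda$ in Theorem~\ref{th:small} can be removed. The threshold on $\sigma d$ is not explicit, and our results do not replace the precise enclosures of individual solutions in~\cite{BP}. We make no claim about stability.
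\end{rem}

We view the stationary problem as a reversible flow in dimension four. In such flows, symmetric periodic orbits come in one-parameter families~\cite{Dev}, and the dynamics near a symmetric homoclinic tangle is a skew product of interval maps, as shown by Homburg and Lamb~\cite{HL}. The interval variable is not conserved. It may drift out of the region under control, so a symbolic itinerary need not correspond to a solution. Our main tool shows that reversibility forces enough itineraries to survive, and that their length can be adjusted to any large $L$.

To apply it, we use Shilnikov's cross form~\cite{Shi} and two constructions. The first creates homoclinic orbits in a resonance near the homogeneous state. This idea is due to Zehnder~\cite{Zeh} for area-preserving maps, see also~\cite{GLRT} for reversible maps. The new constraint here is that only one function of one variable may be perturbed. The second construction builds trains of spikes grouped in clusters. Related multi-spike patterns are known for the Gierer--Meinhardt system~\cite{DKP,WW}.

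Section~\ref{sec:frame} contains the reversible formulation and the statement of the counting theorem, which is proved in Section~\ref{sec:tools}. The two constructions are carried out in Section~\ref{sec:passages}. The results stated above are then proved in Section~\ref{sec:proofs}.

\section{Reversible formulation and the counting theorem}\label{sec:frame}

In this section we turn steady states into orbits of a flow, and state the criterion used to count them.

\subsection{From the PDE to a reversible flow}

Rescaling $x$ replaces $(\sigma,d,L)$ by $(\sigma d,1,L/\sqrt d)$, so \emph{we take $d=1$ from now on}. With $\varphi=1/\gamma$, $w=\gamma(v)u$ and $f(u)=u^2-u$, the stationary equations read
\begin{equation}\label{eq:ode}
v''=v-u,\qquad w''=\sigma f(u),\qquad u=w\varphi(v).
\end{equation}
We call $x$ the time. The flow on $\{(v,v',w,w'):v,w>0\}$ is reversed by $R(v,v',w,w')=(v,-v',w,-w')$. A positive steady state is an orbit going from $\Fix R$ to $\Fix R$ in time $L$. We extend it to an even, $2L$-periodic solution.

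The linearization at $u=v=1$ has a solution proportional to $e^{i\omega x}$ if and only if $\omega^2$ is a root of
\begin{equation}\label{eq:char}
\mathcal P(\lambda)=\lambda^2+\Big(1+\sigma\varphi(1)-\frac{\varphi'(1)}{\varphi(1)}\Big)\lambda+\sigma\varphi(1).
\end{equation}
Condition~\eqref{eq:turing} says that $\mathcal P$ has two roots $0<\omega_1^2<\omega_2^2$.

\begin{lem}\label{lem:apriori}
Every positive steady state satisfies
\[
\int_0^L\! v=\int_0^L\! u=\int_0^L\! u^2\le L,\quad |v'|\le v,\quad \min\gamma(v)\le w\le\max\gamma(v),\quad w'^2\le\frac\sigma2\max w .
\]
\end{lem}

\begin{proof}
Integrate~\eqref{eq:ode} and use the Cauchy--Schwarz inequality for the first claim. The second follows from $v=\frac12e^{-|\cdot|}*u$. For the third, $u\le1$ at a maximum of $w$ and $u\ge1$ at a minimum. Finally $w''\ge-\sigma/4$ gives $w(x+h)\ge w'(x)h-\sigma h^2/8$, and we take $h=4w'(x)/\sigma$.
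\end{proof}

\subsection{Systems of passages}

Let $Q$ be a compact interval, and let $\cA$ be a finite alphabet with an involution $a\mapsto\bar a$. For $z=(s,t,e)\in Q^2\times\R$ we write $Rz=(t,s,e)$. Suppose that for each $a\in\cA$ we have $C^2$ functions $T_a,S_a,D_a$ on $Q^2\times\R$, the first two with values in the interior of $Q$. A pair $(z,z')$ is an \emph{$a$-step} if
\begin{equation}\label{eq:step}
t=T_a(s,t',e),\qquad s'=S_a(s,t',e),\qquad e'=e+D_a(s,t',e).
\end{equation}
Thus $s$, $t$ and $e$ play the roles of a stable, an unstable and a neutral coordinate.

Suppose we also have a map $\iota$ from $Q^2\times[-1,1]$ to the phase space with $\iota R=R\iota$, a function $\Psi$ vanishing on $\Fix R$, and positive $C^1$ functions $\tau_a$ on $Q^2\times[-1,1]$. We call these data a \emph{system of passages} if, for every $a$-step with $|e|,|e'|\le1$:
\begin{itemize}
\item[(P1)] the flow takes $\iota(z)$ to $\iota(z')$ in the positive time $\tau_a(s,t',e)+\Psi(\iota(z'))-\Psi(\iota(z))$;
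\item[(P2)] $(Rz',Rz)$ is an $\bar a$-step.
\end{itemize}
The orbit segment in (P1) is a \emph{passage of type $a$}. The \emph{itinerary} of a concatenation of passages is the word formed by their types.

\begin{thm}[Counting theorem]\label{th:count}
Given $Q$, $\cA$ and $\eps>0$, there is $\rho>0$ with the following property. Assume that a system of passages satisfies, for some $\beta,\tau_+>0$ and all $a\in\cA$,
\begin{subequations}\label{eq:hyp}
\begin{align}
&\text{the first and second derivatives of $T_a,S_a,D_a$ are bounded by }\rho,\label{eq:hypa}\\
&\tau_a\le\tau_+,\qquad \beta\le\partial_e\tau_a\le2\beta,\qquad|\partial_s\tau_a|+|\partial_{t'}\tau_a|\le\beta,\label{eq:hypb}\\
&|D_a|\le\rho_1:=\rho\min(1,\beta/\tau_+).\label{eq:hypc}
\end{align}
\end{subequations}
Let $L$ be large enough and $n=\lfloor L/\tau_+\rfloor$. Then at least $e^{(\log|\cA|-\eps)n}$ words of $n$ letters are the beginning of the itinerary of a positive steady state on $(0,L)$.
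\end{thm}

\begin{rem}
In practice $T_a,S_a,D_a$ are constructed for $|e|\le2$. We extend them by composing with a fixed smooth cutoff in $e$ which is the identity on $[-1,1]$.
\end{rem}

\section{Symbolic tools and technical lemmas}\label{sec:tools}

This section proves Theorem~\ref{th:count}. The constants $C$ depend only on $Q$ and $\cA$, and $\rho$ is small compared with them.

\subsection{Chains}

A \emph{chain} of the word $W=a_1\cdots a_n$ is a sequence $z=(z_0,\dots,z_n)$, $z_j=(s_j,t_j,e_j)$, such that $(z_{j-1},z_j)$ is an $a_j$-step for each $j$, $s_0=t_0$ and $s_n=t_n$. Its \emph{height} is $\hgt(z)=\max|e_j|$. By (P1), a chain of height at most $1$ gives a steady state on an interval of length
\[
\mathcal L(z)=\sum_{j=1}^n\tau_{a_j}(s_{j-1},t_j,e_{j-1}).
\]
By (P2), its \emph{mirror} $(Rz_n,\dots,Rz_0)$ is then a chain of $\overline W=\bar a_n\cdots\bar a_1$, and $z$ followed by its mirror is a chain of $W\overline W$.

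\begin{lem}\label{lem:linear}
Let $X_j,F_j\ge0$, $E_j\in\R$ and $Y_j=X_j+|E_j|$, for $0\le j\le n$. Assume that
\[
X_j\le C\rho\max_{|i-j|\le1}Y_i+F_j,\qquad |E_j-E_{j-1}|\le C\rho\max(Y_{j-1},Y_j)+F_j .
\]
Then $X_j+|E_{j\pm1}-E_j|\le C\rho|E_j|+CF_j^*$, where $F_j^*=\max_i4^{-|i-j|}F_i$.
\end{lem}

\begin{proof}
Fix $j$ and set $Y^*=\max_i4^{-|i-j|}Y_i$. Summing the second inequality between $j$ and $i$ and adding the first one gives $Y_i\le|E_j|+C4^{|i-j|}(\rho Y^*+F_j^*)$. Hence $Y^*\le2|E_j|+CF_j^*$. We insert this bound in the two assumptions.
\end{proof}

\begin{lem}\label{lem:chains}
\emph{(i)} The chains of a given word form a $C^1$ curve, which can be parametrized by any one of the $e_j\in\R$. Its tangent vector satisfies
\[
\dot e_j>0,\qquad|\dot e_{j\pm1}-\dot e_j|+|\dot s_j|+|\dot t_j|\le C\rho\,\dot e_j .
\]
Let now $z,\tilde z$ be chains of two words whose first $n$ letters agree, and let $0\le j\le n$.

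\emph{(ii)} If $e_0=\tilde e_0$, then $|z_j-\tilde z_j|\le C2^{j-n}$ and $|e_j-\tilde e_j|\le C\rho2^{j-n}$.

\emph{(iii)} In all cases, $\big|\log(\dot e_j/\dot e_n)-\log(\dot{\tilde e}_j/\dot{\tilde e}_n)\big|\le C\rho\big(1+\sum_{i=0}^n|z_i-\tilde z_i|\big)$.

\noindent Statements \emph{(ii)} and \emph{(iii)} also hold with left and right exchanged.
\end{lem}

\begin{proof}
(i) Given $e_0$, the last equation of~\eqref{eq:step} expresses all the $e_j$ in terms of the $(s_i,t_i)$. The other equations have a solution in $Q^{2n+2}$ by Brouwer's theorem. The difference of two chains, and any solution of the linearized equations, satisfy Lemma~\ref{lem:linear} with $F=0$, where $X_j$ is the size of the $(s,t)$-components and $E_j$ is the $e$-component. This gives uniqueness, allows us to use the implicit function theorem, and proves the estimate. Each $e_j$ covers $\R$ because $e_j-e_0$ is bounded.

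(ii) Apply Lemma~\ref{lem:linear} to $z-\tilde z$ on $\{0,\dots,n\}$, leaving $t_n-\tilde t_n$ out of $X_n$ and treating it as a forcing term $F_{n-1}=F_n=C\rho$. We get $|E_{j+1}|\le(1+C\rho)|E_j|+C\rho4^{j-n}$ and $E_0=0$. Hence $|E_j|+X_j\le C\rho4^{j-n}$.

(iii) Fix $j\ge1$ and normalize both tangent vectors by $\dot e_j=\dot{\tilde e}_j=1$. By (i), their $i$-th entries are at most $2(1+C\rho)^{|i-j|}$. By~\eqref{eq:hypa}, their difference satisfies Lemma~\ref{lem:linear} as in (ii), with
\[
F_i\le C\rho(1+C\rho)^{|i-j|}\Big(\max_{|i'-i|\le1}|z_{i'}-\tilde z_{i'}|+\mathbf 1_{i\ge n-1}\Big).
\]
Since $E_j=0$, the two values of $\log(\dot e_{j-1}/\dot e_j)$ differ by at most $C\rho\big(2^{j-n}+\sum_i2^{-|i-j|}|z_i-\tilde z_i|\big)$. We sum over $j$. None of these estimates distinguishes left from right.
\end{proof}

\subsection{Keeping the neutral coordinate bounded}

We now glue one chain to the mirror of another one ending at almost the same place. The accuracy needed depends on how much $\dot e_j$ varies along the chains, so we keep track of this as well. For a chain $z$ of a word of $n$ letters, set
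\[
\lambda_j(z)=\log(\dot e_j/\dot e_n),\qquad\lambda^+(z)=\max_j\lambda_j(z),\qquad\osc(z)=\max_j\lambda_j(z)-\min_j\lambda_j(z).
\]

\begin{lem}\label{lem:glue}
Let $n$ be larger than some constant $C$, let $B\ge1$ and $\eta=e^{-B}n^{-2}$, and let $m\le n$ satisfy $2^{-m}\le\eta$. Let $z,z'$ be chains of height at most $1/3$ of two words $W,W'$ of $n$ letters, whose last $m$ letters agree. Assume that
\[
\osc(z),\osc(z')\le B,\qquad|e_n-e'_n|\le\eta,\qquad|\lambda^+(z)-\lambda^+(z')|\le1 .
\]
Then $W\overline{W'}$ has a chain $Z$ with $\osc(Z)\le B+2$ and $\hgt(Z)\le\max(\hgt(z),\hgt(z'))+Cn^{-2}$.
\end{lem}

\begin{proof}
We first claim that every chain $z''$ of $W'$ with $|e''_n-e'_n|\le3\eta$ satisfies
\begin{equation}\label{eq:near}
|z''_j-z'_j|\le Cn^{-2},\qquad|\lambda_j(z'')-\lambda_j(z')|\le C\rho .
\end{equation}
Move along the curve of chains, starting from $z'$. As long as $\lambda^+\le B+1$, Lemma~\ref{lem:chains}(i) gives $|z''_j-z'_j|\le Ce^{B}\eta$, which is the first bound. Then (iii) gives the second bound, so that $\lambda^+\le B+C\rho$. The claim follows by continuity. In particular $\hgt(z'')<1$.

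Let $Z$ be the chain of $W\overline{W'}$ with the same $e_0$ as $z$. The words $W\overline{W'}$ and $W\overline W$ share their first $n+m$ letters. By (ii), $|Z_j-z_j|\le C\eta2^{j-n}$ for $j\le n$, and the $e$-component of $Z_n$ is within $\eta$ of $e_n$, hence within $2\eta$ of $e'_n$.

Similarly, $W\overline{W'}$ and $W'\overline{W'}$ share their last $n+m$ letters. For $z''$ as above, let $Z''$ be the chain of $W\overline{W'}$ whose final $e$-component is $e''_0$. Then $|Z''_{2n-j}-Rz''_j|\le C\eta2^{j-n}$ for $j\le n$, and the $e$-component of $Z''_n$ is within $\eta$ of $e''_n$. As $z''$ varies, this component therefore covers $[e'_n-2\eta,e'_n+2\eta]$. By (i), $Z=Z''$ for some $z''$. This proves the bound on the height.

By (iii) and~\eqref{eq:near}, the numbers $\log(\dot e_j/\dot e_n)$ computed for $Z$ are within $C\rho$ of $\lambda_j(z)$ for $j\le n$, and within $C\rho$ of $\lambda_{2n-j}(z')$ for $j\ge n$. They thus lie in an interval of length $B+1+C\rho\le B+2$.
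\end{proof}

\begin{prop}\label{prop:many}
If $\rho$ is small enough, there are arbitrarily large $n$ for which at least $e^{(\log|\cA|-\eps)n}$ words of $n$ letters have a chain of height at most $1/3$.
\end{prop}

\begin{proof}
Choose first $n_0$ large, then $\rho$ small, and set $n_k=2^kn_0$ and $B_k=2k+1$. We construct sets $G_k$ of words of $n_k$ letters, each with a marked chain satisfying
\[
\osc\le B_k,\qquad\hgt\le\frac16+C\sum_{i<k}n_i^{-2}\le\frac13 .
\]
For $G_0$ take all the words, with $e_0=0$. This is possible when $n_0\rho$ is small.

Given $G_k$, let $\eta_k=e^{-B_k}n_k^{-2}\ge n_k^{-5}$ and $m_k=\lceil\log_2(1/\eta_k)\rceil\le n_k$. Sort the words of $G_k$ by their last $m_k$ letters, by $\lfloor e_{n_k}/\eta_k\rfloor$ and by $\lfloor\lambda^+\rfloor\in[0,B_k]$. There are at most $n_k^C$ classes. Let $G_{k+1}$ consist of the words $W\overline{W'}$ with $W,W'$ in the same class, marked by Lemma~\ref{lem:glue}. The Cauchy--Schwarz inequality gives $|G_{k+1}|\ge|G_k|^2n_k^{-C}$. Therefore
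\[
\frac{\log|G_k|}{n_k}\ge\log|\cA|-C\sum_{i\ge0}\frac{\log n_i}{n_i}\ge\log|\cA|-\eps .\qedhere
\]
\end{proof}

\subsection{Adjusting the length: proof of Theorem~\ref{th:count}}

Let $n'=\lceil L/\min\tau_a\rceil$, the minimum being over all letters and arguments. Let $\mathcal F$ be the set of words of $n$ letters which occur in a word of some $G_k$, followed by at least $n'$ letters. Cutting words into blocks gives $|G_k|\le|\mathcal F|^{n_k/n}|\cA|^{n+n'}$. Letting $k\to\infty$, we obtain $|\mathcal F|\ge e^{(\log|\cA|-\eps)n}$.

Fix such an occurrence of an element of $\mathcal F$. Delete the letters to its left, keeping the final $e$-component of the marked chain. Then keep only the first $p$ letters, $n\le p\le n+n'$, keeping the initial $e$-component. By Lemma~\ref{lem:chains}(ii), the resulting chains $z^{(p)}$ have height at most $1/2$, and
\[
|\mathcal L(z^{(p+1)})-\mathcal L(z^{(p)})|\le\tau_++C\beta .
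\]
Since $\mathcal L(z^{(n)})\le L\le\mathcal L(z^{(n+n')})$, there is $p$ with $|\mathcal L(z^{(p)})-L|\le\tau_++C\beta$.

We now increase $e_0$ in this chain until some $e_j$ reaches $1$. By~\eqref{eq:hypb} and Lemma~\ref{lem:chains}(i), all the $e_i$ increase and $\dot{\mathcal L}\ge\frac\beta2\sum_{i<p}\dot e_i$. At the end, \eqref{eq:hypc} gives $e_i\ge3/4$ whenever $|i-j|\le1/(4\rho_1)$. If $L$ is so large that $n\ge1/\rho_1$, at least $1/(8\rho_1)$ of the $e_i$ with $i<p$ have thus increased by $1/4$. So $\mathcal L$ has increased by at least
\[
\frac{\beta}{64\rho_1}=\frac{\max(\beta,\tau_+)}{64\rho}>\tau_++C\beta .
\]
Decreasing $e_0$ has the opposite effect. Hence some chain of height at most $1$ has $\mathcal L=L$. \qed

\section{Derivation of the passages}\label{sec:passages}

We construct systems of passages satisfying~\eqref{eq:hyp} in two situations. Sections~\ref{sec:loop} and~\ref{sec:res} are used for Theorem~\ref{th:generic}. Section~\ref{sec:spikes} is independent of them and is used for Theorem~\ref{th:small}.

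\subsection{Passages along a transverse loop}\label{sec:loop}

We use the strong unstable manifold theorem~\cite{HPS} in the following form. A fixed point of a smooth diffeomorphism with eigenvalues $\lambda_s,1,\lambda_u$, where $|\lambda_s|<1<|\lambda_u|$, has a smooth unstable curve. Compact pieces of this curve depend smoothly on parameters and continuously on the map in $C^\infty$. Their backward iterates converge exponentially to the fixed point, together with all derivatives.

Let $\Sigma$ be an $R$-invariant hypersurface transverse to the flow, with return map $P$, so that $RPR=P^{-1}$. A \emph{transverse loop} consists of two smooth curves $o(e)$ and $h(e)$ in the surface $\Sigma\cap\Fix R$ such that:
\begin{itemize}
\item[(L1)] $o(e)$ is a fixed point of $P$ of the above type, whose return time $\Pi(e)$ satisfies $\Pi'\ne0$;
\item[(L2)] the unstable curve of $o(e)$ crosses $\Sigma\cap\Fix R$ transversally at $h(e)\ne o(e)$;
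\item[(L3)] the surface $W^u$ formed by the unstable curves is transverse to $W^s=RW^u$ at $h(e)$.
\end{itemize}

\begin{prop}\label{prop:loop}
If~\eqref{eq:ode} has a transverse loop, then $\liminf L^{-1}\log N(L)>0$.
\end{prop}

\begin{proof}
Near a point of the curve $h$, let $s$ be a defining function of $W^u$ and let $t=s\circ R$. The parameter $e$ of the limiting fixed point is a smooth function on $W^u$ and on $W^s$. By (L3) it extends to a smooth function, which we make $R$-invariant by averaging. Then $(s,t,e)$ are coordinates on $\Sigma$ in which $R$ exchanges $s$ and $t$. They define $\iota$, with $Q$ a small interval around $0$. After an affine change of $e$, we may assume that on $[-2,2]$ we have $0<\max\Pi'\le\frac32\min\Pi'$, and that $P$ maps the coordinate box off itself.

Given $(s,t',e)$ and a large $n$, we look for an orbit of $n$ iterates with initial coordinates $s,e$ and final coordinate $t'$. This is Shilnikov's boundary value problem, and we recall how it is solved. Follow the forward orbit of $(s,0,e)\in W^s$ for $\lfloor n/2\rfloor$ iterates, and then switch to the backward orbit of $(0,t',e)\in W^u$. Both orbits converge to $o(e)$, so the jump is exponentially small in $n$, with all its derivatives in $(s,t',e)$.

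Transport the frame $(\partial_s,\partial_e,\partial_t)$ along each half, and normalize its first and last vectors. Up to signs, both frames converge exponentially to the same eigenbasis of $DP(o(e))$. In these frames the linearized problem is diagonal, up to an exponentially small error at the junction. We solve its stable and neutral components forwards and its unstable component backwards. This shows that its inverse has norm $O(n)$ in $\ell^\infty$.

By the contraction principle there is a true orbit, exponentially close to the approximate one and unique within distance $c/n$ of it. Differentiating the equation shows that the correction is also exponentially small in $C^2$ with respect to $(s,t',e)$. We obtain~\eqref{eq:step}, with functions $T_n,S_n,D_n$ exponentially small in $C^2$. The reversed orbit solves the problem with data $(t',s,e')$, so uniqueness gives (P2) with $\bar n=n$. By the exponential convergence to $o(e)$, the travel time is $\tau_n=n\Pi(e)+O(1)$ in $C^1$.

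Take $\cA=\{n,n+1\}$ and $\Psi=0$. For large $n$, \eqref{eq:hyp} holds with $\beta$ and $\tau_+$ of order $n$, and Theorem~\ref{th:count} applies with $\eps=\frac12\log2$. No point starts passages of both types, because $P$ maps the box off itself. Different itineraries therefore give different steady states.
\end{proof}

\subsection{A transverse loop near the homogeneous state}\label{sec:res}

\begin{prop}\label{prop:dense}
Assume~\eqref{eq:turing}. After a perturbation which is arbitrarily small in $C^\infty$ and supported in a given neighborhood of $v=1$, the motility $\gamma$ and all nearby motilities have a transverse loop.
\end{prop}

The proof occupies this subsection. We perturb $\varphi$. Polynomial perturbations are understood to be multiplied by a fixed cutoff equal to $1$ near $v=1$.

\subsubsection{The normal form}

By~\eqref{eq:char}, $\omega_2/\omega_1$ has a positive derivative with respect to $\varphi'(1)$. After a first perturbation we may thus assume that $p\omega_1=q\omega_2$, with $p,q$ coprime and $r:=p+q\ge5$.

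The linear modes of $(v,w)$ are $E_j=(1,-\sigma-\sigma/\omega_j^2)$. Write $(v-1,w-\gamma(1))=x_1E_1+x_2E_2$ and $z_j=x_j-ix_j'/\omega_j$. Then $z_j'=i\omega_jz_j+O(|z|^2)$, $v=1+\operatorname{Re}(z_1+z_2)$, and $R$ is complex conjugation.

To first order, adding $\tilde\varphi$ to $\varphi$ adds $\tilde\varphi(v)\mathbf b$ to the vector field, where $\mathbf b=w\,(0,-1,0,\sigma f'(u))$. Since $(-1,\sigma)=(\omega_1^2E_1-\omega_2^2E_2)/(\omega_2^2-\omega_1^2)$, we have
\begin{equation}\label{eq:kappa}
dz_j(\mathbf b)=i\kappa_j+O(|z|),\qquad\kappa_j\in\R,\qquad\kappa_1\kappa_2<0 .
\end{equation}

We also add a detuning $\nu(v-1)$ to $\varphi$. By the reversible normal form theorem~\cite[Chapter 3]{HI}, a polynomial change of variables removes all monomials of degree less than $r$ that are nonresonant at $\nu=0$. It is tangent to the identity, commutes with $R$ and depends smoothly on $\nu$. With $I_j=|z_j|^2$, it leaves
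\begin{equation}\label{eq:nf}
\begin{aligned}
z_1'&=iz_1\Omega_1(I)+iC_1\bar z_1^{\,p-1}z_2^q+O(|z|^r),\\
z_2'&=iz_2\Omega_2(I)+iC_2z_1^p\bar z_2^{\,q-1}+O(|z|^r),
\end{aligned}
\qquad\Omega_j=\omega_j+\sum_la_{jl}I_l+O(|I|^2),
\end{equation}
with real coefficients depending on $\nu$. Set $m_l=pa_{1l}-qa_{2l}$. We claim that we may assume, at $\nu=0$,
\begin{equation}\label{eq:nondeg}
\det(a_{jl})\ne0,\qquad\varpi:=p\kappa_1m_1-q\kappa_2m_2\ne0,\qquad m_1C_1-m_2C_2\ne0 .
\end{equation}
Indeed, adding $\mu(v-1)^3$ to $\varphi$ adds $\frac38\mu\kappa_j$ to $a_{jj}$, and $\frac34\mu\kappa_j$ to $a_{jl}$ for $l\neq j$. So the determinant is a polynomial of degree two in $\mu$, and $\varpi$ is affine with slope $\frac38(p^2\kappa_1^2-4pq\kappa_1\kappa_2+q^2\kappa_2^2)>0$. This gives the first two conditions. Next, adding $\mu(v-1)^{r-1}$ does not change the $a_{jl}$, and adds
\[
\mu\,\frac{2^{1-r}(r-1)!}{p!\,q!}\,(p\kappa_1,q\kappa_2)
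\]
to $(C_1,C_2)$. As $\varpi\ne0$, this gives the third condition.

\subsubsection{Reduction to a pendulum}

Let $\theta_j=\arg z_j$, and choose integers with $p\alpha_1-q\alpha_2=1$. Define angles $(\theta,\psi)$ by
\[
\theta_1=q\theta+\alpha_1\psi,\qquad\theta_2=p\theta+\alpha_2\psi,\qquad\text{so that}\quad\psi=p\theta_1-q\theta_2 .
\]
Fix $\varrho_2=1$, and fix $\varrho_1>0$ so small that, for each $\psi$, all the critical points of
\[
\theta\mapsto\cV(\theta,\psi)=\varrho_1\cos\theta_1+\varrho_2\cos\theta_2
\]
are nondegenerate, with positive values at the maxima and negative values at the minima.

For small $\delta>0$ let $I^*=\delta^2(\varrho_1^2,\varrho_2^2)$, and choose $\nu=O(\delta^2)$ such that $p\Omega_1(I^*)=q\Omega_2(I^*)$. Set $\epsilon=\delta^{r/2}=o(\delta^2)$. By~\eqref{eq:nondeg}, we can replace $I$ by the coordinates
\[
J=\frac{p\Omega_1(I)-q\Omega_2(I)}{\epsilon},\qquad e=\frac{\Omega_1(I)-\Omega_1(I^*)}{\delta^2},
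\]
with $J$ bounded and $e$ small. As $\delta\to0$, $|z_j|/\delta$ tends to a function $\varrho_j(e)$ with $\varrho_j(0)=\varrho_j$. From~\eqref{eq:nf},
\[
\theta_j'=\Omega_j+O(\delta^{r-2}),\qquad(I_1',I_2')=2|z_1|^p|z_2|^q(C_1,-C_2)\sin\psi+O(\delta^{r+1}).
\]
Since $\delta^{r-2}=o(\epsilon)$, we obtain
\begin{equation}\label{eq:pend}
q\theta'=\Omega_1(I^*)+\delta^2e+O(\epsilon),\qquad(\psi,J,e)'=\epsilon\big[(J,K(e)\sin\psi,0)+o(1)\big],
\end{equation}
where $K(e)=2(m_1C_1-m_2C_2)\varrho_1(e)^p\varrho_2(e)^q\ne0$. The estimates hold with all derivatives in $(\theta,\psi,J,e)$. The reversor acts by $(\theta,\psi)\mapsto(-\theta,-\psi)$. We take $\Sigma=\{\theta=0\}$, so that $\Sigma\cap\Fix R=\{\psi\in\pi\mathbb Z\}$.

Let $\psi_0\in\{0,\pi\}$ be the saddle of the limiting pendulum. For the orbit starting at $(0,\psi_0,J,e)$, the value of $(\psi-\psi_0)/\epsilon$ at $\theta=\pi$ is $\pi qJ/\omega_1+o(1)$. By the implicit function theorem it vanishes along a curve $J=o(1)$. These orbits meet $\Fix R$ at $\theta=0$ and at $\theta=\pi$, so they give fixed points $o(e)$ of $P$. Their return time is
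\[
\Pi(e)=\frac{2\pi q}{\Omega_1(I^*)+\delta^2e}+O(\epsilon)\quad\text{in }C^1,
\]
hence $\Pi'\ne0$.

Using $\theta$ as time in~\eqref{eq:pend}, we see that $P^{\lfloor1/\epsilon\rfloor}$ converges in $C^\infty$ to the time-$(2\pi q/\omega_1)$ map of the pendulum. Thus (L1) holds for small $\delta$, and the unstable curves converge on compact pieces to the separatrices $\{\cE=0\}$, where
\[
\cE=\tfrac12J^2+K(e)(\cos\psi-\cos\psi_0).
\]
The branch $J>0$ crosses $\psi_1=\psi_0+\pi$ transversally, at $J=J_1:=2|K|^{1/2}$. This gives (L2).

Near the crossing, $W^u$ is a graph $J=\cJ(\psi,e)$ and $W^s$ is the graph $J=\cJ(2\psi_1-\psi,e)$. So (L3) holds near $e=0$ if
\begin{equation}\label{eq:trans}
\partial_\psi\cJ(\psi_1,0)\ne0 .
\end{equation}
For fixed $\delta$, and in fixed coordinates, all these objects persist under small changes of $\varphi$, by the implicit function and unstable manifold theorems. Condition~\eqref{eq:trans} is also open. It remains to achieve it.

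\subsubsection{Splitting of the separatrices}

Fix a small $\delta$ and replace $\varphi$ by $\varphi+\mu\tilde\varphi$. It suffices to find $\tilde\varphi$ such that $\partial_\mu\partial_\psi\cJ(\psi_1,0)\ne0$ at $\mu=0$.

Let $X(x)$, $x\le0$, be the orbit through the point $(0,\psi,\cJ(\psi,0),0)$. Let $\mathbf n(x)$ be the solution of the adjoint variational equation which annihilates the tangent spaces of the flow-saturation of $W^u$, normalized by $\mathbf n(0)\cdot\partial_J=1$. Variations transverse to this manifold grow exponentially as $x\to-\infty$. Hence $\mathbf n$ and $\partial_\psi\mathbf n$ decay exponentially, whereas $\partial_\mu X$ and $\partial_\psi X$ grow at most linearly. With $\mathcal M=\mathbf n\cdot\mathbf b$ we have $(\mathbf n\cdot\partial_\mu X)'=\mathcal M\tilde\varphi(v)$. This gives the Melnikov formula $\partial_\mu\cJ=\int_{-\infty}^0\mathcal M\tilde\varphi(v)\,dx$. Denoting by a dot the derivative with respect to the initial value of $\psi$, at $\psi=\psi_1$, we get
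\begin{equation}\label{eq:mel}
\partial_\mu\partial_\psi\cJ=\int_{-\infty}^0\big(\dot{\mathcal M}\,\tilde\varphi(v)+\mathcal M\dot v\,\tilde\varphi'(v)\big)\,dx .
\end{equation}
The orbit visits a given value of $v$ many times, so we must rule out cancellations.

\begin{lem}\label{lem:level}
For small $\delta$ there is a level $c=1+O(\delta)$ with the following properties. It is different from $v(0)$, and it is not a critical value of $v$ on the limiting periodic orbit. The set of $x<0$ with $v(x)=c$ and $v'(x)=0$ is finite and nonempty. At all its points $v''<0$, and $\mathcal M\dot v$ has the sign of $-\varpi$.
\end{lem}

\begin{proof}
At a point where $\partial_\theta\cV=0$, there is a number $S$ with
\[
\varrho_1\sin\theta_1=pS,\qquad\varrho_2\sin\theta_2=-qS,\qquad\text{and then}\quad\partial_\psi\cV=-S .
\]
Only four points of the torus have $S=0$. So the values of $\cV$ along a branch of maxima in $\theta$, for $\psi_0<\psi<\psi_1$, fill a nontrivial interval. Choose $c_0$ in this interval, different from $1\pm\varrho_1$ and from the critical values of $\cV(\cdot,\psi_0)$.

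Along the orbit we have $v=1+\delta(\cV+o(1))$, with derivatives, and $\psi$ moves by $O(\epsilon)$ per turn. Thus $v$ has a local maximum with a value $c=1+\delta(c_0+o(1))$. Every critical point of $v$ at this level is close to the compact set $\{\cV=c_0,\ \partial_\theta\cV=0\}$, on which $\partial_\theta^2\cV<0$, $S\ne0$ and $\psi\ne\psi_0$. This proves all the claims but the last one. It also shows that, at the points considered, $\epsilon x$ is bounded and $J$ is bounded away from $0$.

For bounded $\epsilon x$ we can pass to the limit in~\eqref{eq:pend}. The covector $\mathbf n$ annihilates the vector field and tends to $d\cE/J_1$. The variation of $(\psi,J,e)$ at fixed $\theta$ tends to $(J,K\sin\psi,0)/J_1$. By~\eqref{eq:kappa},
\[
dJ(\mathbf b)=\frac{2\delta}\epsilon\Big(\sum_jm_j\kappa_j\varrho_j\sin\theta_j+o(1)\Big),
\]
whereas $d\theta(\mathbf b)$, $d\psi(\mathbf b)$ and $de(\mathbf b)$ are $O(1/\delta)=o(\delta/\epsilon)$. At a critical point of $v$, the variations of $v$ at fixed $x$ and at fixed $\theta$ coincide. Hence, at our points,
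\[
\mathcal M=\frac{2\delta}{\epsilon}\Big(\frac J{J_1}\varpi S+o(1)\Big),\qquad\dot v=\delta\Big(-\frac J{J_1}S+o(1)\Big).
\]
The product has the sign of $-\varpi$.
\end{proof}

Take $\tilde\varphi(v)=\eta\,\zeta((v-c)/\eta)$, where $\zeta\in C_c^\infty(\R)$ and $\int_\R\zeta'(-y^2)\,dy=1$, and let $\eta\to0$. The first term in~\eqref{eq:mel} is $O(\eta)$. Outside small neighborhoods of the points $x_i$ of Lemma~\ref{lem:level}, $|v'|$ is bounded below where $v$ is close to $c$. There, each unit interval spends a time $O(\eta)$ in the support of $\tilde\varphi$, so by exponential decay the total contribution is again $O(\eta)$. Therefore
\[
\partial_\mu\partial_\psi\cJ=\sqrt{2\eta}\,\sum_i\frac{(\mathcal M\dot v)(x_i)}{|v''(x_i)|^{1/2}}+o(\sqrt\eta),
\]
which is nonzero for small $\eta$. With such an $\eta$ fixed, \eqref{eq:trans} holds for all small $\mu\neq0$. This proves Proposition~\ref{prop:dense}. \qed

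\subsection{Passages made of spikes}\label{sec:spikes}

We now assume~\eqref{eq:H} and let $\sigma\to0$, with $\Lambda=\log(1/\sigma)$. The variable $w$ will be small and almost constant, and $v$ will be a train of spikes about $\Lambda$ apart.

\subsubsection{The frozen equation}

For small $w>0$, let $v_-(w)=w\varphi(0)+O(w^2)$ be the small root of $v=w\varphi(v)$. Set
\[
\mu=\sqrt{1-w\varphi'(v_-)},\quad g=-f(v_-),\quad\Phi=\int_{v_-}^v\varphi,\quad H=\frac{v'^2}2+\int_{v_-}^v(w\varphi(y)-y)\,dy .
\]
Then $\mu=1+O(w)$, $g$ is of order $w$, and $H'=w'\Phi$ along solutions of~\eqref{eq:ode}. If $w$ is frozen, $\xi=v-v_-$ solves
\begin{equation}\label{eq:frozen}
\xi''=G(\xi,w):=(1-\kappa(\xi))\xi,\qquad\kappa(\xi)=w\,\frac{\varphi(v_-+\xi)-\varphi(v_-)}{\xi}.
\end{equation}
By~\eqref{eq:H} there are $\xi_1\ge1$ and $\nu>0$, independent of $w$, such that $|\kappa|\le Cw$ on $(0,\xi_1]$ and $\kappa(\xi)/\xi^\nu$ is positive and increasing on $[\xi_1,\infty)$. Let $\xi_c=\xi_c(w)$ be the point where $\kappa=1$. It tends to infinity as $w\to0$.

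\begin{lem}\label{lem:frozen}
For small $w,b>0$, the solution of~\eqref{eq:frozen} with $\xi(0)=b$, $\xi'(0)=0$ increases up to a first critical point $\tau$. With constants independent of $w$ and $b$,
\[
\xi(\tau)>\xi_c,\quad\xi''(\tau)\le-1,\quad\xi(x)\le C\xi_ce^{-c(\tau-x)}\ \text{ on }[0,\tau],\quad\tau=(1+O(w))\log\frac1b+O(\log\xi_c).
\]
Moreover, $M:=2\int_0^\tau(f(u)+g)\ge c\,\xi_c^2$ and $A:=\int_0^\tau\Phi\ge c$. When $w$ stays away from $0$, $M$ is bounded uniformly in $b$.
\end{lem}

\begin{proof}
We have $\xi'^2=2\int_b^\xi(1-\kappa(y))y\,dy$, with $0\le1-\kappa\le2$ on $(0,\xi_c]$ and $1-\kappa\ge c$ on $(0,\xi_c/2]$. So $c(\xi^2-b^2)\le\xi'^2\le2\xi^2$ for $\xi\le\xi_c$. Beyond $\xi_c$ we have $\kappa\ge(\xi/\xi_c)^\nu$, and $\xi'^2$ is a concave decreasing function of $\xi$ which vanishes before $C\xi_c$. By concavity, this last part takes a time $O(1)$, and $\xi''(\tau)\le-c\xi_c$. Together with $\xi''=(1+O(w))\xi$ for $\xi\le1$, this gives the first four estimates.

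Set $U=u-v_-=\xi-\xi''=\kappa\xi$, so that $f(u)+g=U^2-(1-2v_-)U$. We have $\int U=\int\xi\le C\xi_c$ and $\int U^2\ge\int\xi^2\ge c\xi_c^2$. This bounds $M$ from below, and $U=\kappa\xi$ bounds it from above. Finally $\Phi\ge c\xi$, because $\inf\varphi>0$.
\end{proof}

From now on $\tau_0(w)$, $M(w)$ and $A(w)$ denote these quantities for $b=\sqrt\sigma$. With the same solution, we define
\[
B(w)=\int_0^{\tau_0}\Phi\int_x^{\tau_0}f(u)\,dx'\,dx,\qquad\ell=\frac Mg,\qquad k=\mu(\ell-2\tau_0)+\log\frac{4Ag}{\mu^3}.
\]
The number $\ell$ is the spacing of spikes for which $f(u)$ has zero mean.

By Lemma~\ref{lem:frozen}, $\ell\ge c/w$, and $\ell$ is bounded uniformly in $\sigma$ away from $w=0$. So $\ell$ takes all the values in $[\Lambda,2\Lambda]$, and $w\to0$ uniformly on the set where it does. On this set $c\xi_c^2\le M\le C\Lambda w$, whence
\begin{equation}\label{eq:sizes}
w\ge c/\Lambda,\qquad\xi_c\le C\sqrt\Lambda .
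\end{equation}
By~\eqref{eq:H}, $\varphi$ and each of its derivatives are then $O(e^{C\sqrt\Lambda})$ along the spike. Consequently $|k-(\ell-\Lambda)|\le\eps_\sigma\Lambda$ on this set, where $\eps_\sigma\to0$. We may take $\eps_\sigma\ge\Lambda^{-1/2}$. Apply the mean value theorem on an interval where $\ell-\Lambda$ runs through $[2\eps_\sigma\Lambda,2\eps_\sigma\Lambda+1]$. This gives a level $w_\sigma$ such that
\begin{equation}\label{eq:level}
\ell(w_\sigma)=(1+o(1))\Lambda,\qquad|\ell'(w_\sigma)|\ge1,\qquad\sqrt\Lambda\le k(w_\sigma)=o(\Lambda).
\end{equation}
We use the levels $w_0=w_\sigma\pm\sigma^{1/10}e$ with $|e|\le3$, the sign being that of $\ell'(w_\sigma)$. Since $w_0/w_\sigma\to1$ and $\kappa/\xi^\nu$ increases, \eqref{eq:sizes} holds at all these levels.

\subsubsection{Half of a spike}

We write $\tO(Y)$ for a quantity bounded by $\sigma^{-o(1)}Y$. A function is \emph{tame} if it is $\tO(1)$, and so is each of its derivatives. Consider the solution of~\eqref{eq:ode} with
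\begin{equation}\label{eq:data}
v(0)=v_-(w_0)+\sqrt\sigma\,\alpha,\qquad v'(0)=0,\qquad w(0)=w_0,\qquad w'(0)=\sigma\zeta .
\end{equation}
The parameters are $(\log\alpha,\zeta,w_0)$, in any range where $\log\alpha=o(\Lambda)$ and $\zeta=\tO(1)$.

\begin{lem}\label{lem:half}
There is a tame time $\tau=\Lambda/2+o(\Lambda)$ with $v'(\tau)=0$ and $v''(\tau)<0$. On $[0,\tau]$, $v$ is within $\tO(\sigma^{1/2})$ of the frozen solution with the same data. The function $(w(\tau)-w_0)/\sigma$ is tame, and
\begin{align}
\tau&=\tau_0-\mu^{-1}\log\alpha+\cE_1,\label{eq:h1}\\
w'(\tau)/\sigma&=\zeta-g\tau+M/2+\cE_2,\label{eq:h2}\\
H(\tau)/\sigma&=-\mu^2\alpha^2/2+A\,w'(\tau)/\sigma-B+\cE_3.\label{eq:h3}
\end{align}
The coefficients are evaluated at $w_0$ and are tame. The errors $\cE_i$, and all their derivatives in $(\log\alpha,\zeta,e)$, are $\tO(\sigma^{1/4})$.
\end{lem}

\begin{proof}
Write $v=v_-(w_0)+\xi$ and $w=w_0+\sigma z$, so that
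\[
\xi''=G(\xi,w_0)-\sigma z\varphi(v),\qquad z''=f(u).
\]
Let bars denote the frozen solution. We have $\bar\tau=\Lambda/2+o(\Lambda)$, and we work on $[0,\bar\tau+1]$. Since $\kappa\ge-Cw_0$, both $\bar\xi$ and $\bar\xi'$ are $\tO(\sqrt\sigma e^x)$.

\emph{Comparison with the frozen solution.} We have $|w_0\varphi'(\bar v)|\le C\bar u$ and $\int_0^{\bar\tau}\bar u=\int_0^{\bar\tau}\bar v=o(\Lambda)$. By Gronwall's lemma, the propagator of the linearized frozen equation from $x'$ to $x\ge x'$ is $\tO(e^{x-x'})$. Duhamel's formula and a continuity argument give $z,z'=\tO(1)$ and
\[
|\xi-\bar\xi|+|\xi'-\bar\xi'|=\tO(\sigma e^x)=\tO(\sigma^{1/2}).
\]
In particular $v$ and $w$ stay positive, by~\eqref{eq:sizes}. As $\bar\xi''(\bar\tau)\le-1$, $\xi'$ has a simple zero $\tau=\bar\tau+\tO(\sigma^{1/2})$.

\emph{Derivatives.} We show by induction on the order that each parameter derivative of $(\xi,\xi')$ is $\tO(\sqrt\sigma e^x)$, and each derivative of $(z,z')$ is $\tO(1)$. Because $G(0,w_0)\equiv0$, every forcing term in the differentiated equation for $\xi$ contains a factor $\sigma$, a factor $\xi$, or a lower derivative of $\xi$. The remaining factors are $\tO(1)$. The top derivative of $z$ enters with a factor $\sigma$, so its effect is absorbed. Duhamel's formula closes the induction. The same argument applies to $\bar\xi$. By the implicit function theorem $\tau$ and $\tau_0$ are tame, and so are $M,A,B$ and the integrals below.

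\emph{Dependence on $\alpha$.} Let $\bar\xi_1$ be the frozen solution for $\alpha=1$, and $\Delta=\mu^{-1}\log\alpha$. Since $G=\mu^2\xi+O(\xi^2)$ near $0$, we have $\bar\xi=\sqrt\sigma\alpha\cosh\mu x+\tO(\sigma^{1/2})$ in $C^1$ for $x\le\Lambda/4+|\Delta|$. So $\bar\xi(\cdot-\Delta)$ and $\bar\xi_1$ agree at $x=\Lambda/4$ up to $\tO(\sigma^{1/2})$, with their derivatives. By the bound on the propagator, they agree up to $\tO(\sigma^{1/4})$ from then until the top. Before that time, both are $\tO(\sigma^{1/4})$. This gives~\eqref{eq:h1} with $\cE_1=\tO(\sigma^{1/4})$. The same comparison gives~\eqref{eq:h2} and~\eqref{eq:h3}, once inserted in the identities
\[
z'(\tau)=\zeta-g\tau+\int_0^\tau(f(u)+g),\qquad\frac{H(\tau)}\sigma=\frac{H(0)}\sigma+\int_0^\tau\Big(z'(\tau)-\int_x^\tau f(u)\Big)\Phi\,dx,
\]
where $H(0)/\sigma=-\mu^2\alpha^2/2+\tO(\sqrt\sigma)$ is tame.

The $\cE_i$ are thus $\tO(\sigma^{1/4})$, with derivatives of every order $\tO(1)$. The interpolation inequality $\|\cE\|_{C^j}\le C\|\cE\|_{C^0}^{1-j/l}\|\cE\|_{C^l}^{j/l}$, on unit boxes in $(\log\alpha,\zeta,e)$ and with $l$ arbitrarily large, concludes the proof.
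\end{proof}

\subsubsection{Matching}

In what follows $\mu,g,A,B,\ell,k$ without argument are evaluated at $w_\sigma$.

\begin{prop}\label{prop:spikes}
Let $m\ge2$ and $\rho>0$. For small $\sigma$ there is a system of passages with $Q=[-1/4,m]$ and $\cA=\{0,1\}^{m-1}$, which satisfies~\eqref{eq:hyp} with $\tau_+=(1+o(1))m\Lambda$. Each passage consists of $m$ spikes, that is, of $2m$ arcs as in Lemma~\ref{lem:half}, run alternately forwards and backwards. In a passage of type $(a_1,\dots,a_{m-1})$, the distance between the tops of spikes $j$ and $j+1$ is $\ell-k+o(k)$ if $a_j=1$, and at least $\ell-o(k)$ if $a_j=0$.
\end{prop}

\begin{proof}
Define $\iota(s,t,e)$ to be the initial point~\eqref{eq:data}, with
\[
q=\exp(-k(1+s+t)),\qquad\alpha^2=\frac{4Ag}{\mu^3}\,q,\qquad\zeta=-\frac{gk}\mu\,\frac{t-s}2 .
\]
Then $\iota R=R\iota$. Freezing the coefficients of Lemma~\ref{lem:half} at $w_\sigma$ costs $\tO(\sigma^{1/10})$. Up to errors of this size, with all their derivatives, the definition of $k$ gives
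\begin{equation}\label{eq:top}
\tau=\frac\ell2+\frac k{2\mu}(s+t),\qquad\frac{w'(\tau)}\sigma=-\frac{gk}\mu\,t,\qquad\frac{H(\tau)}\sigma+B=-\frac{2Agk}\mu\Big(\frac qk+\frac t2\Big).
\end{equation}
The top of an arc is determined by $(w,w',H)$, because $v'=0$ there and $H$ increases with $v$ for $\xi>\xi_c$. So a spike joins $\iota(z_j)$ to $\iota(z_{j+1})$ as soon as the arcs starting from $\iota(z_j)$ and $\iota(Rz_{j+1})$ end with equal $w$, equal $H$ and opposite $w'$. By~\eqref{eq:top}, these conditions read
\begin{equation}\label{eq:match}
\begin{gathered}
t_j=\frac{q_{j+1}-q_j}k+\tO(\sigma^{1/10}),\qquad s_{j+1}=\frac{q_j-q_{j+1}}k+\tO(\sigma^{1/10}),\\
e_{j+1}=e_j+\tO(\sigma^{9/10}).
\end{gathered}
\end{equation}

Fix $a\in\cA$ and set $a_0=a_m=0$. We solve~\eqref{eq:match} for $0\le j<m$, given $s_0,t_m\in Q$ and $|e_0|\le2$. As unknowns we take $t_j-s_j$, $e_j$ and $r_j\ge1/4$, where
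\[
q_j=kr_j\ \text{ if }a_j=1,\qquad q_j=\exp(-kr_j)\ \text{ if }a_j=0 .
\]
Set $p_j=a_jr_j$. Since $k\to\infty$, the equations converge in $C^2$, on bounded sets, to the affine system
\[
t_j=-s_{j+1}=p_{j+1}-p_j,\qquad s_j+t_j=(1-a_j)r_j-1,\qquad e_{j+1}=e_j .
\]
This system has exactly one solution. Where $a_j=1$ it says that $p_{j+1}-2p_j+p_{j-1}=-1$. Hence $p_j=\frac12(j-i)(i'-j)$ between two consecutive zeros $i<i'$ of $a$. Where $a_j=0$ it gives
\[
r_j=1+p_{j-1}+p_{j+1}\quad(0<j<m),\qquad r_0=1+s_0+p_1,\qquad r_m=1+t_m+p_{m-1}.
\]
All the $r_j$ are at least $1/2$.

By the implicit function theorem, for small $\sigma$ the exact system has a unique solution in a fixed neighborhood of this one, and it converges in $C^2$ with respect to $(s_0,t_m,e_0)$. Define $T_a=t_0$, $S_a=s_m$ and $D_a=e_m-e_0$. The first two converge in $C^2$ to the constants $p_1$ and $p_{m-1}$, which are interior to $Q$. The third is $\tO(\sigma^{9/10})$ in $C^2$. This proves~\eqref{eq:hypa}. Uniqueness gives (P2), where $\bar a$ is $a$ read backwards. The distances between the tops follow from the first formula in~\eqref{eq:top}.

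It remains to study the travel time. Let $\Psi=-w'/(\sigma g(w))$, which is odd under $R$. By~\eqref{eq:h2}, without freezing the coefficients, an arc run in either direction lasts
\[
\tfrac12\ell(w_0)+\Psi(\text{end})-\Psi(\text{start})+\tO(\sigma^{1/4}).
\]
We sum over the $2m$ arcs and expand the tame function $\ell$ at $w_\sigma$. This gives (P1) with
\[
\tau_a=m\ell+m|\ell'(w_\sigma)|\sigma^{1/10}e_0+\tO(\sigma^{1/5})\quad\text{in }C^1 .
\]
By~\eqref{eq:level}, \eqref{eq:hypb} holds with $\beta=\frac34m|\ell'(w_\sigma)|\sigma^{1/10}\ge\sigma^{1/10}$. Then~\eqref{eq:hypc} follows from $D_a=\tO(\sigma^{9/10})$.
\end{proof}

\section{Proofs of the multiplicity theorems}\label{sec:proofs}

We now collect the previous results. Recall that $d=1$.

\subsection{Proof of Theorem~\ref{th:generic}}

Let $\mathcal U$ be the interior of the set of motilities which satisfy~\eqref{eq:turing} and have a transverse loop. It is dense, in the stated sense, by Proposition~\ref{prop:dense}. The exponential growth is Proposition~\ref{prop:loop}. \qed

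\subsection{Proof of Theorem~\ref{th:small}}

\emph{Lower bound.} Choose $m$ with $(m-2)\log2/m>\log2-\eps$. Apply Theorem~\ref{th:count}, with $\log2$ in place of $\eps$, to the passages of Proposition~\ref{prop:spikes}. For large $L$ we obtain $2^{(m-2)n}$ steady states, where $n=\lfloor L/\tau_+\rfloor$, whose itineraries differ within the first $n$ letters. Since $\tau_+=(1+o(1))m\Lambda$, it remains to check that they are $\vartheta$-separated.

Take two of them, with tops at $x_1<x_2<\cdots$ and $\tilde x_1<\tilde x_2<\cdots$. Some pair of corresponding gaps differ by more than $k/2$. So there is a first $i$ with $|x_i-\tilde x_i|\ge k/4$. All arcs last $\Lambda/2+o(\Lambda)$, hence $|x_i-\tilde x_i|=o(\Lambda)$, and $x_i$ is at distance at least $k/4$ from every top of $\tilde v$. By Lemmas~\ref{lem:frozen} and~\ref{lem:half}, and because $k\ge\sqrt\Lambda$,
\[
v(x_i)\ge\xi_c-o(1)\to\infty,\qquad\tilde v(x_i)\le C\sqrt\Lambda\,e^{-ck/4}+o(1)\to0
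\]
as $\sigma\to0$. This proves the separation.

\medskip
\emph{Upper bound.} Let $L\ge\Lambda$, and let $c_0>0$ be a small constant. Given a steady state, assign the weight $\int_I(1+u+v)$ to each interval $I=[i,i+1]$ with $0\le i<L$. The total weight is at most $6L$, by Lemma~\ref{lem:apriori}. Group consecutive intervals greedily into blocks, each of which has weight at most $c_0\Lambda$ or is a single interval. Two adjacent blocks weigh more than $c_0\Lambda$ together. So there are at most $CL/\Lambda$ blocks, and at most $\exp(CL\log\Lambda/\Lambda)$ possible partitions. It suffices to show that, on each block, the possible functions $1/(1+v)$ are covered by $\Lambda^C$ balls of radius $\vartheta/3$. For a single interval this follows from $|v'|\le v$.

Consider a block of weight at most $c_0\Lambda$, starting at $x_0$. As $\gamma$ is bounded, Lemma~\ref{lem:apriori} gives $v\le3c_0\Lambda$ and $|w-w(x_0)|\le C\sqrt\sigma\Lambda$ on it. Extend $\varphi$ to a smooth positive function on $[-1,\infty)$. Let $\bar v$ solve $\bar v''=\bar v-w(x_0)\varphi(\bar v)$ with the same Cauchy data as $v$ at $x_0$. As long as $|v-\bar v|\le1$, \eqref{eq:H} yields
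\[
|(v-\bar v)''|\le(1+Cu)|v-\bar v|+C\Lambda\,\sigma^{1/2-Cc_0}.
\]
For small $c_0$, Gronwall's lemma gives $\|v-\bar v\|_{C^1}\le\sigma^{1/4}$ on the block. So we may count the functions $F=1/(1+\bar v)$ instead. They are $1$-Lipschitz, with values in $[0,2]$, on an interval of length at most $\Lambda$.

Let $\eta$ be a small multiple of $\vartheta$. A monotone piece of $F$ is determined up to $O(\eta)$ by its endpoints, its initial value and the times at which it crosses the multiples of $\eta$, all rounded to precision $\eta$. This leaves $\Lambda^C$ possibilities. If $\bar v$ has at most one critical point in the block, there are at most two such pieces.

Otherwise, $\bar v$ is constant or is obtained by successive reflections from the piece between its first two critical points. If these points are closer than $\eta$, then $F$ is within $\eta$ of a constant. If not, their positions to precision $\eta^2/\Lambda$ locate all the reflections up to $O(\eta)$. In every case there are at most $\Lambda^C$ possibilities. \qed

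\subsection{Proof of Proposition~\ref{prop:none}}

Let $\Gamma(v)=v\gamma(v)$ and $y=\Gamma^{-1}(w)$. We have $w\le\sup\gamma$, and $\Gamma(v)\le w$ at a maximum of $v$. So $u,v,y$ are bounded independently of $\sigma$ and $L$. Consequently
\[
v''=v-u=\varphi(v)(\Gamma(v)-\Gamma(y))=b(x)(v-y),\qquad0<b_0\le b(x)\le C .
\]
Let $D=\max|y-1|$, attained at $x_0$. The maximum principle gives $|v-1|\le D$, hence $|u-1|\le CD$ and $|w''|\le C\sigma D$. Since $w'(x_0)=0$, it follows that $|y(x)-y(x_0)|\le C\sigma D(x-x_0)^2$.

Comparing $v$ with $y(x_0)\pm C\sigma D\big((x-x_0)^2+2/b_0\big)$, we find $|v(x_0)-y(x_0)|\le C\sigma D$. Hence $|u(x_0)-y(x_0)|\le C\sigma D$. But $u(x_0)\le1$ if $y(x_0)=1+D$, since $w$ is then maximal at $x_0$. Likewise $u(x_0)\ge1$ if $y(x_0)=1-D$. Thus $D\le C\sigma D$, and $D=0$ for small $\sigma$. \qed

\subsection{Proof of Theorem~\ref{th:linear}}

We use a degree argument of the kind found in~\cite{MPW,MXZV} on subintervals, and then separate the solutions by their minimal periods.

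\emph{Existence on $(0,L/k)$.} Let $k$ be an integer with
\begin{equation}\label{eq:modes}
\max(\omega_1,\omega_2/2)<k\pi/L<\omega_2 .
\end{equation}
Steady states on $(0,L/k)$ are fixed points of the compact map $(v,w)\mapsto(1-\partial_x^2)^{-1}(u,\,w-\sigma f(u))$, with Neumann conditions. Deform $\gamma$ linearly into the constant $\gamma(1)$. Along the deformation, Lemma~\ref{lem:apriori} bounds $v$ from above, and then bounds $w$, $u$ and $v$ between positive constants. For the constant motility, the homogeneous state is the only positive solution and has index $1$. So the total degree is $1$.

For the original motility, the determinant of the linearization on the $j$-th cosine mode has the sign of $\mathcal P((jk\pi/L)^2)$. By~\eqref{eq:modes} it is negative for $j=1$ and positive otherwise. The homogeneous state has index $-1$, so there is a nonconstant solution.

By reflection it gives a steady state on $(0,L)$, with minimal period $2L/n$ for some multiple $n$ of $k$. It satisfies the Neumann conditions on $(0,L/n)$. Its translate by $L/n$ is a second steady state with the same minimal period.

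\emph{A lower bound on the period.} Consider a nonconstant steady state on an interval of length at most $\pi/\omega$, with the normalized $L^2$ product. Let $\bar u\le1$ be the mean of $u$ and $U=u-\bar u$. By Lemma~\ref{lem:apriori}, $\|U\|^2=\bar u(1-\bar u)\le1/4$. Let $Y$ be the Neumann solution of $-Y''=U$ with zero mean. Cosine series show that $Y$ and $v-\bar u$ are bounded by $\omega^{-2}\|U\|$ in $L^2$, and by $(2\sum_jj^{-4})^{1/2}\omega^{-2}\|U\|\le\frac34\omega^{-2}$ in $L^\infty$. Testing $w''=\sigma f(u)$ with $Y$ gives
\[
\langle\gamma(v)U,U\rangle+\bar u\,\langle\gamma(v)-\gamma(\bar u),U\rangle=-\sigma\langle(2\bar u-1)U+U^2,Y\rangle .
\]
Since $U\ne0$, we conclude that
\begin{equation}\label{eq:period}
\omega^2\min\gamma\le\max|\gamma'|+\tfrac74\sigma,
\end{equation}
where the extrema are taken over $[0,1+\frac34\omega^{-2}]$.

\emph{Conclusion.} Fix $\omega$ for which~\eqref{eq:period} fails. Then $n<\omega L/\pi$, so a given $n$ is a multiple of at most $2\omega/\omega_2$ integers $k$ satisfying~\eqref{eq:modes}. The number of such $k$ grows linearly in $L$, which proves the first claim.

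For $\gamma(v)=1/(1+v^9)$ we have $\mathcal P(\lambda)=\lambda^2+(2\sigma-\frac72)\lambda+2\sigma$. With $L=3\pi$, $\mathcal P(k^2/9)<0$ if and only if
\[
\sigma<\sigma_k:=\frac{k^2(63-2k^2)}{36(9+k^2)} .
\]
We find $\sigma_3=5/8$, $\sigma_4=124/225$, $\sigma_5=325/1224$, and $\sigma_k<0$ for $k\ge6$. So~\eqref{eq:modes} holds for $k\in\{3,4,5\}$ whenever $\sigma<\sigma_k$.

On $[0,67/64]$ we have $\gamma\ge1/3$ and $|\gamma'|\le\min(9v^8,9/(4v))\le3$. Thus~\eqref{eq:period} fails for $\omega=4$ and $\sigma\le1$, which forces $n\le11$. No such $n$ is a multiple of two of the numbers $3,4,5$. The pairs of steady states obtained for different $k$ are therefore distinct. \qed

\end{document}
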